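# Light Fermion Mass Effects in Coulomb Bound States: Second-Order Energy Shifts and Excited-State Wave Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain analytic results, exact in the light fermion mass and valid for all quantum numbers $(n,l)$, for two vacuum polarization effects in non-relativistic bound states. The energy shift due to two insertions of the Uehling potential is reduced to six level-independent functions of elliptic type, and is written out for the ground state. We prove that it is not polylogarithmic for any level. The first-order correction to the wave function at the origin is given in closed form for every level.

## 1 Introduction

The largest radiative correction in muonic and hadronic atoms is electron vacuum polarization. The charm loop plays a similar role in bottomonium. In both cases the mass $m$ in the loop is comparable to the inverse Bohr radius, so the dependence on $m$ must be kept exact.

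Eiras and Soto [1], extending earlier work [2], found closed forms for the first-order energy shift of all levels and for the wave function at the origin of the ground state. Single insertions have since been taken further. Wang and Yao [3] evaluated the reducible two-loop potential in the ground state. Lee and Popov [4] expressed the Wichmann–Kroll shift of all levels in polylogarithms.

To our knowledge, two quantities have remained without an analytic form. One is the double insertion of the Uehling potential, which is computed by numerical integration [3,5,6,7]. The other is the wave function at the origin of a general excited state, which is left as a spectral integral [7,8,9]. In this letter we obtain both for arbitrary $(n,l)$.

We consider a pair with reduced mass $\mu$ in the potential

$$V=-\frac{\alpha}{r}\Big(1+\epsilon\int_1^\infty d\sigma\,e^{-2mtr}\Big),\quad d\sigma=g\,d\omega,\quad g=\frac{2-t^{-2}-t^{-4}}{3},\quad d\omega=\frac{dt}{\sqrt{t^2-1}},\tag{1}$$

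with $\epsilon=\alpha/\pi$ in QED. We write

$$E_n=-\frac{\mu\alpha^2}{2n^2},\qquad \xi=\frac1a=\frac{nm}{\mu\alpha},\qquad j=n-l-1,\qquad c_p=\binom jp\binom{n+l}p .$$

We shall need the three functions of [1],

$$F_1=\int_0^{\pi/2}\!\frac{d\theta}{\sin\theta+\xi},\quad F_2=\int_0^{\pi/2}\!d\theta\,\log\Big(1+\frac{\xi}{\sin\theta}\Big),\quad F_3=\int_0^{\pi/2}\!d\theta\,\frac{\log(1+\xi/\sin\theta)}{\sin\theta+\xi}.\tag{2}$$

The first is elementary: $f(a):=\xi F_1=\arccos a/\sqrt{1-a^2}$. The other two are given in [1] in terms of Clausen functions and dilogarithms.

## 2 Energy Shift

The known first-order shift has the form

$$\delta E^{(1)}_{nl}=2\epsilon E_n w,\qquad w=\lambda_1f+\lambda_0\frac\pi2+\lambda_\infty ,\tag{3}$$

where the $\lambda$'s are rational functions of $\xi$ that depend on the level (see (14) below).

For the second order, let $\langle X\rangle=\iint d\omega_1d\omega_2\,X$, $A_i=a+t_i$, $C=a+t_1+t_2$ and $\mathcal L=\log(A_1A_2/aC)$. Define

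$$J_k=\Big\langle\frac1{t_1^kC}\Big\rangle,\quad \Lambda_{00}=\Big\langle\frac{\mathcal L}{t_1t_2}\Big\rangle,\quad \Lambda_{01}=\Big\langle\frac{\mathcal L}{t_1A_2}\Big\rangle,\quad \Lambda_{11}=\Big\langle\frac{\mathcal L}{A_1A_2}\Big\rangle .\tag{4}$$

A prime on these functions means $d/da$. **For every $(n,l)$ the double insertion gives**

$$\delta E^{(2)}_{nl}=\epsilon^2E_n\Big(w^2-2\xi w\frac{dw}{d\xi}+2nS\Big),\tag{5}$$

$$S=\lambda_1^2\Lambda_{11}+2\lambda_0\lambda_1\Lambda_{01}+\lambda_0^2\Lambda_{00}+r_0J_0+r_1J_0'+r_2J_1+S_{\rm pol}.\tag{6}$$

The $\lambda$'s are those of (3). The $r_i$ are rational functions of $\xi$, and $S_{\rm pol}$ is a polynomial in $\pi,F_1,F_2,F_3,\log(2/\xi)$ with rational functions as coefficients. Appendix B determines them by partial fractions and terminating recursions, with no integral left to do.

The six functions in (6) do not depend on the level. The first is

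$$J_0=\frac\pi2\,\mathbf K\Big(\frac a2\Big)-\frac a2\,{}_3F_2\Big(1,1,1;\frac32,\frac32;\frac{a^2}4\Big)\tag{7}$$

for $a<2$, and its analytic continuation beyond. Here $\mathbf K$ is the complete elliptic integral as a function of the modulus. With $b=1-a^2$,

$$\begin{aligned}
\big(a(4-a^2)J_0'\big)'-aJ_0&=-2,\\
bJ_1'-aJ_1&=\tfrac32aJ_0'+\tfrac12J_0-\tfrac\pi2,\\
a\Lambda_{00}'&=2J_1-\pi f,\\
b\Lambda_{01}'-a\Lambda_{01}&=J_0+2aJ_1-\pi af-F_2-bf^2/a,\\
(b\Lambda_{11}+\Lambda_{00})'&=2J_0-2(1+a^2)f^2/a-2F_3/a .
\end{aligned}\tag{8}$$

Thus $J_1$ and the $\Lambda$'s are iterated integrals of (7). The constants are fixed by $\Lambda_{00}(\infty)=0$ and by the regularity of $J_1,\Lambda_{01},\Lambda_{11}$ at $a=1$.

We write the coefficients out for the ground state only. There

$$\lambda_1=\frac{2-\xi^2-4\xi^4}{3\xi},\qquad\lambda_0=\xi+\frac43\xi^3,\qquad\lambda_\infty=-\frac{11}9-\frac43\xi^2,\tag{9}$$

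$$S=\lambda_1^2\Lambda_{11}+2\lambda_0\lambda_1\Lambda_{01}+\lambda_0^2\Lambda_{00}-w^2+\lambda_\infty\big(2\lambda_1\xi F_3+2\lambda_0F_2+B\big)+\frac1{27}\Big(\sum_{k=0}^4d_kJ_k+\Pi\Big),\tag{10}$$

with

$$\begin{aligned}
B={}&-\lambda_\infty\log\tfrac2\xi+\tfrac19\big[\xi^2-6-\tfrac\pi4(9\xi+26\xi^3)-(11+11\xi^2-13\xi^4)F_1\big],\\
d_0={}&22\xi^{-1}+46\xi+24\xi^3,\\
d_1={}&-10\xi^{-2}+23+104\xi^2-212\xi^4-840\xi^6,\\
d_2={}&21\xi^{-1}-8\xi+130\xi^3+420\xi^5,\\
d_3={}&20\xi^{-2}+25-52\xi^2-172\xi^4,\\
d_4={}&-39\xi^{-1}-3\xi+48\xi^3,\\
\Pi={}&(-20-46\xi^2+108\xi^4+92\xi^6-80\xi^8)F_1^2\\
&+\big[-9+101\xi^2+33\xi^4-108\xi^6-\pi(9\xi+85\xi^3+28\xi^5-80\xi^7)\big]F_1\\
&+\pi^2\big(\tfrac{81}8\xi^2+45\xi^4+85\xi^6\big)-\tfrac\pi2(72\xi+191\xi^3+312\xi^5)+\tfrac{61}3+34\xi^2+72\xi^4 .
\end{aligned}\tag{11}$$

The functions $J_2,J_3,J_4$ reduce to $J_0,J_0',J_1$ by (A.6) and (A.7). Keeping them avoids spurious poles at $\xi=1$.

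The elliptic functions cannot be removed. **For no $(n,l)$ is $\delta E^{(2)}_{nl}/E_n$ a combination, with algebraic coefficients, of multiple polylogarithms whose arguments are algebraic in $\xi$.** The proof is in B.5.

Formula (10) passes two analytic checks. For $\xi\to0$ all logarithms cancel in it, and

$$S\to\tfrac49\big(\zeta(3)-\zeta(2)+1\big).\tag{12}$$

The sum over states (B.2) gives directly $\frac49\sum_{k\ge1}1/[k^3(k+1)]$, which is the same number. For $\xi\to\infty$ the $\xi^6$ and $\xi^5$ terms cancel in $\sum d_kJ_k+\Pi$, leaving

$$(6\pi^2-24)\xi^4+(12\pi^2-42\pi)\xi^3+\big(\tfrac{51}4\pi^2-\tfrac{146}3\big)\xi^2+\dots$$

This agrees with expanding (B.8) under the integral sign.

## 3 Wave Function at the Origin

Let $N_{nl}=\lim_{r\to0}R_{nl}(r)/r^l$, where $R_{nl}$ is the normalized radial wave function. **For every $(n,l)$,**

$$\frac{\delta N_{nl}}{N_{nl}}=\epsilon\Big[\Big(l+\frac32\Big)w-\frac\xi2\frac{dw}{d\xi}+nT\Big],\tag{13}$$

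$$\begin{aligned}
w&=\sum_{p=0}^jc_pW_{2p},\\
T&=\sum_{p=0}^jc_pV_{2p}+\sum_{p\ne q}\binom jp\binom{n+l}q\frac{W_{p+q}}{q-p}+\sum_{p>q}\binom jp\binom{n+l}q\frac{(-1)^{p-q}\,W_{2p}}{p-q},
\end{aligned}\tag{14}$$

where $0\le p\le j$ and $0\le q\le n+l$. With $H_i=\sum_{k=1}^i1/k$,

$$\begin{pmatrix}W_p\\V_p\end{pmatrix}=(-1)^p\sum_{i=p}^{2n-1}\binom{2n-1-p}{i-p}\frac{\xi^i}{i!}\frac{d^i}{d\xi^i}\begin{pmatrix}\Phi\\ \Theta+H_i\Phi\end{pmatrix},\tag{15}$$

$$\begin{aligned}
3\Phi&=(2-\xi^2-\xi^4)F_1+\tfrac\pi4(3\xi+2\xi^3)-\tfrac53-\xi^2,\\
3\Theta&=(2-\xi^2-\xi^4)F_3+\big(\tfrac32\xi+\xi^3\big)F_2+\big(\tfrac53+\xi^2\big)\log\tfrac2\xi\\
&\quad+\tfrac16(11\xi^4-\xi^2-10)F_1-\tfrac\pi{12}(9\xi+11\xi^3)+\tfrac56\xi^2 .
\end{aligned}\tag{16}$$

By (A.5), the derivatives produce no new functions. The functions found in [1] for the ground state therefore suffice for all levels.

For $n=1$, the quantities $\Phi$, $\frac12(w-\xi\,dw/d\xi)$ and $V_0$ reproduce, in this order, the three brackets of Eq. (6) of [1]. For large $\xi$ the term $W_{2n-1}$ dominates, and

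$$\frac{\delta N_{nl}}{N_{nl}}=\frac{3\pi\epsilon\,n}{16(2l+1)\xi}+O\Big(\frac{\log\xi}{\xi^2}\Big).\tag{17}$$

This extends the leading term of Eq. (8) of [1] to all levels.

## 4 Applications

### 4.1 Exotic Atoms

For nuclear charge $Z$, replace $\alpha$ by $Z\alpha$ in $\xi$ and $E_n$. Strong shifts and annihilation widths are proportional to $N_{nl}^2$ at leading order, so their relative correction is twice (13). For $n=2$,

$$\begin{aligned}
2S:&\quad w=W_0+2W_2,&T&=V_0+2V_2+W_1-\tfrac12W_2+W_3,\\
2P:&\quad w=W_0,&T&=V_0+3W_1+\tfrac32W_2+\tfrac13W_3 .
\end{aligned}$$

At order $\epsilon^2$ the energy also contains the expectation value of the two-loop potential [10]. Put $t=(\tau+1/\tau)/2$. The spectral density of that potential is then a sum of polylogarithms in $\tau$ with rational coefficients. Integrating it against the rational function (B.4) gives multiple polylogarithms again. It therefore cannot cancel the elliptic part of (6), and the complete shift of order $\epsilon^2$ is not polylogarithmic either.

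### 4.2 $\Upsilon$ and $t\bar t$

Here $\alpha\to C_F\alpha_s$ and $\epsilon\to T_F\alpha_s/\pi$, with the massive flavor decoupled from the running of $\alpha_s$. Equation (13) gives its leading effect on the decay constants of all radial and orbital excitations. Equation (5) gives the term with two massive loops in the NNLO double insertion [6,7]. Mixed terms with one massless insertion are not treated here.

## Appendix A

We collect the integration rules and prove (7) and (8). Write $A=a+t$, $I_k=\int d\omega\,t^{-k}$ and $[X,Y]=\langle X(t_1)Y(t_2)/C\rangle$. Note that $I_1=\pi/2$ and $\int d\omega/A=f$.

Define $\mathcal DR=tR+(t^2-1)\,dR/dt$, so that $\mathcal DR\,d\omega=d(R\sqrt{t^2-1})$. Then

$$\mathcal Dt^{-k}=kt^{-k-1}-(k-1)t^{1-k},\qquad \mathcal DA^{-k}=kbA^{-k-1}+(2k-1)aA^{-k}-(k-1)A^{1-k}.\tag{A.1}$$

Let $X$ be rational, vanish at infinity and have poles only at $t=0,-a$. Lowering the poles with (A.1) (Hermite reduction) gives

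$$X=\lambda_1/A+\lambda_0/t+\mathcal DR,$$

with $R$ of the same type. Put $\lambda_\infty=\lim_{t\to\infty}tR$ and $P=(t^2-1)R/A$. Integration by parts, with $\partial_{t_1}\mathcal L=t_2/(A_1C)$, yields

$$\begin{aligned}\int d\omega\,X&=\lambda_1f+\lambda_0\tfrac\pi2+\lambda_\infty,\\ \int d\omega\,X\log(1+\xi t)&=\lambda_1\xi F_3+\lambda_0F_2-\lambda_\infty\log2a-\int d\omega\,(P-\lambda_\infty),\end{aligned}\tag{A.2}$$

$$\langle\mathcal DR(t_1)\,Y(t_2)\,\mathcal L\rangle=\lambda_\infty\int d\omega\,Y\log(1+\xi t)-[P,tY].\tag{A.3}$$

Here $Y$ is of the same type as $X$. From $C=a+t_1+t_2$ we also have

$$[tX,Y]+[X,tY]+a[X,Y]=\int d\omega\,X\int d\omega\,Y.\tag{A.4}$$

The identity $(b\,\partial_a-a)A^{-1}=-\mathcal DA^{-1}$, together with (A.2), gives the first and last of

$$\xi(1-\xi^2)\frac{dF_1}{d\xi}=\xi^2F_1-1,\quad\frac{dF_2}{d\xi}=F_1,\quad\xi(1-\xi^2)\frac{dF_3}{d\xi}=\xi^2F_3+\log\frac2\xi-(1+\xi^2)F_1 .\tag{A.5}$$

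The middle one is immediate from (2).

**The functions $J_k$.** Let $\mathrm{Ki}_k(x)=\int d\omega\,t^{-k}e^{-xt}$, so that $\mathrm{Ki}_0$ is the Bessel function $K_0$. Then $J_k=\int_0^\infty dx\,e^{-ax}K_0\mathrm{Ki}_k$. The standard moments

$$\int_0^\infty x^{s-1}K_0^2\,dx=\frac{\sqrt\pi\,\Gamma(s/2)^3}{4\,\Gamma((s+1)/2)}$$

give $J_0=\sum e_ka^k$ with $e_0=\pi^2/4$, $e_1=-1/2$ and $4(k+2)^2e_{k+2}=(k+1)^2e_k$. This is (7) and the first line of (8).

The function $Z=xK_1\mathrm{Ki}_1$ obeys

$$Z=-x\,\partial_x(K_0\mathrm{Ki}_1)-xK_0^2,\qquad \partial_xZ=-xK_0\mathrm{Ki}_1+\tfrac12x\,\partial_xK_0^2,\qquad Z(0)=\tfrac\pi2 .$$

Its Laplace transform $\tilde Z$ therefore satisfies $\tilde Z=(aJ_1)'+J_0'$ and $a\tilde Z-\frac\pi2=J_1'-\frac12(aJ_0)'$. Eliminating $\tilde Z$ gives the second line of (8). Likewise, $\mathrm{Ki}_2=x(K_1-\mathrm{Ki}_1)$ gives

$$J_2=J_1'+\tfrac12(aJ_0)'.\tag{A.6}$$

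Next use $J_k=\int d\omega\,t^{-k}f(A)$, and integrate the $t$ derivative of $t^{-k}\sqrt{t^2-1}\,(A^2-1)f(A)$. For $k\ge2$,

$$kbJ_{k+1}=(2k-1)aJ_k+(k-1)(2-a^2)J_{k-1}-(2k-3)aJ_{k-2}-(k-2)J_{k-3}+I_{k-2}-I_k .\tag{A.7}$$

For $k=2$ the $J_{-1}$ term is absent, and $I_0$ is omitted because it cancels against the boundary term.

**The functions $\Lambda$.** We have $\mathcal L'=1/A_1+1/A_2-1/a-1/C$. Differentiating (4), and using $(b\,\partial_a-a)A^{-1}=-\mathcal DA^{-1}$ and (A.3), gives

$$\begin{aligned}
\Lambda_{00}'&=\langle\mathcal L'/t_1t_2\rangle,\\
b\Lambda_{01}'-a\Lambda_{01}&=-F_2+[1,(t^2-1)/A^2]+b\langle\mathcal L'/t_1A_2\rangle,\\
(b\Lambda_{11})'&=-2\xi F_3+2[t/A,(t^2-1)/A^2]+b\langle\mathcal L'/A_1A_2\rangle .
\end{aligned}$$

Put $G=[1,1/A]=\frac\pi2f-J_1$. By (A.4), the three right-hand sides equal

$$-\frac{2G}a,\qquad J_0-2aG-F_2-\frac{bf^2}a,\qquad 2J_0+\frac2a\big(G-(1+a^2)f^2-F_3\big).$$

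This completes (8).

## Appendix B

### B.1 Perturbation theory

As in [1], we expand in Sturmian functions. Set $E=-k^2/2\mu$, $\rho=2kr$, $\nu=\mu\alpha/k$ and $s=mt/k$. The equation for $u=rR_{nl}$ is

$$\rho\Big(-\partial_\rho^2+\frac{l(l+1)}{\rho^2}+\frac14\Big)u=\nu(1+\epsilon U)u,\qquad U=\int d\sigma\,e^{-s\rho}.\tag{B.1}$$

The operator on the left has eigenvalues $i+l+1$, with $i=0,1,\dots$, and eigenfunctions

$$\phi_i=\rho^{l+1}e^{-\rho/2}L_i^{2l+1}(\rho)/L_i^{2l+1}(0).$$

These form an orthogonal basis for the measure $d\rho/\rho$. Let $e^{-s\rho}\phi_j=\sum_iM_{ij}(s)\phi_i$ and $\bar M=\int d\sigma\,M$. Define, at $s=\xi t$,

$$w=\bar M_{jj},\qquad T=\sum_{i\ne j}\frac{\bar M_{ij}}{i-j},\qquad S=\sum_{i\ne j}\frac{\bar M_{ji}\bar M_{ij}}{i-j}.\tag{B.2}$$

Perturbation theory at fixed $k$ gives

$$\frac n\nu=1+\epsilon w+\epsilon^2nS+O(\epsilon^3),\qquad u=\phi_j+\epsilon n\sum_{i\ne j}\frac{\bar M_{ij}}{i-j}\phi_i+O(\epsilon^2),$$

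where $w$ is evaluated at $m/k$. With $k_n=\mu\alpha/n$, the condition $k=\mu\alpha/\nu$ becomes

$$k/k_n=1+\epsilon w+\epsilon^2\big(nS-\xi w\,dw/d\xi\big).$$

Squaring gives (3) and (5).

The Hellmann–Feynman theorem for $\alpha=k\nu(k)/\mu$, at fixed $\epsilon$, gives the norm:

$$\int u^2d\rho=2\frac{d(k\nu)}{dk}\int u^2(1+\epsilon U)\frac{d\rho}\rho=2n\|\phi_j\|^2\Big(1+\epsilon\xi\frac{dw}{d\xi}\Big)+O(\epsilon^2).$$

Since $N_{nl}\propto k^{l+3/2}(1+\epsilon nT)\big(\int u^2d\rho\big)^{-1/2}$, this proves (13).

### B.2 The sums

Coulomb Green function integrals with exponential weights are known in closed form [11]. We need a particular form of them, which follows from the familiar $SU(1,1)$ action on Sturmians [12].

For $\psi=\sum\psi_i\phi_i$, the Laguerre generating function gives

$$\hat\psi(\zeta):=\sum_i\psi_i\zeta^i=\frac{(1-\zeta)^{-2l-2}}{(2l+1)!}\int_0^\infty d\rho\,\rho^l\psi\,\exp\Big(\frac\rho2-\frac\rho{1-\zeta}\Big).$$

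Multiplying $\psi$ by $e^{-s\rho}$ shifts $1/(1-\zeta)$ by $s$. It therefore acts as

$$\hat\psi\mapsto(g_{21}\zeta+g_{22})^{-2l-2}\,\hat\psi\Big(\frac{g_{11}\zeta+g_{12}}{g_{21}\zeta+g_{22}}\Big),\qquad (g_{ik})=\mathsf g_s=\begin{pmatrix}1-s&s\\-s&1+s\end{pmatrix}.\tag{B.3}$$

For a general matrix with determinant $\Delta$, write

$$g_{11}\zeta+g_{12}=\big(\Delta\zeta+g_{12}(g_{21}\zeta+g_{22})\big)/g_{22}$$

and expand binomially. The coefficient of $\zeta^j$ in the image of $\zeta^j$ is then $g_{22}^{-2n}\sum_pc_p\Delta^{j-p}(-g_{12}g_{21})^p$. In particular,

$$M_{jj}(s)=(1+s)^{-2n}\sum_pc_ps^{2p}.\tag{B.4}$$

The same expansion shows that all $M_{ij}$ are non-negative. Only finitely many $i-j$ are negative, so sums and spectral integrals may be interchanged in (B.2).

Both sums are done with one identity. Let $\mathcal F(z)=\sum_{k\ge-j}\mathcal F_kz^k$ converge for $0<|z|<\beta/\gamma$, where $\beta>\gamma>0$. Suppose that $\mathcal F\,dz/z=\sum_kq_kY^k\,dY/Y$ is a finite sum in the variable $Y=z/(\beta-\gamma z)$. Then $q_0=\mathcal F_0$, and

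$$\sum_{k\ne0}\frac{\mathcal F_k}k=q_0\log\frac\beta{\beta-\gamma}+\sum_{k\ne0}\frac{q_k}{k(\beta-\gamma)^k}+\sum_{k>0}\frac{q_{-k}(-\gamma)^k}k .\tag{B.5}$$

Indeed, the termwise primitives in $z$ and in $Y$ differ by a constant. It is read off from the $z^0$ term using $1/Y=\beta/z-\gamma$. Setting $z=1$ gives (B.5).

For $T$, take $\mathcal F=\sum_iM_{ij}z^{i-j}=z^{-j}(s+z-sz)^j(1+s-sz)^{-n-l-1}$, with $\beta=1+s$ and $\gamma=s$. Then

$$\sum_kq_kY^k=(1+s)^{-2n}(1+s/Y)^j(1+sY)^{n+l}.$$

So (B.5) gives (14), with

$$W_p=\int d\sigma\,\frac{s^p}{(1+s)^{2n}},\qquad V_p=\int d\sigma\,\frac{s^p\log(1+s)}{(1+s)^{2n}}.$$

For $S$, take $\mathcal F=\sum_iM_{ji}(s_1)z^{i-j}M_{ij}(s_2)$. This is $z^{-j}$ times the diagonal element for the matrix $\mathsf g_{s_2}\,\mathrm{diag}(z,1)\,\mathsf g_{s_1}$. With $\beta=(1+s_1)(1+s_2)$ and $\gamma=s_1s_2$, that matrix has $\Delta=z$, $g_{22}=\beta-\gamma z$ and

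$$-g_{12}g_{21}=\big[s_1(1+s_2)+(1-s_1)s_2z\big]\big[s_2(1+s_1)+(1-s_2)s_1z\big].$$

Substituting $z=\beta Y/(1+\gamma Y)$ gives

$$\sum_kq_kY^k=\beta^{-2n}\sum_pc_pY^{-p}(s_1+s_2Y)^p(s_2+s_1Y)^p(1+s_1s_2Y)^{2n-1-p}.\tag{B.6}$$

Here $\beta-\gamma=\xi C$, and the logarithm in (B.5) is $\mathcal L$. Hence

$$S=\iint d\sigma_1d\sigma_2\Big[M_{jj}(s_1)M_{jj}(s_2)\mathcal L+\sum_{k\ne0}\frac{q_k}{k(\xi C)^k}+\sum_{k>0}\frac{q_{-k}(-s_1s_2)^k}k\Big].\tag{B.7}$$

### B.3 The spectral integrals

**Wave function.** Let $\Phi=\int d\sigma/(1+s)$ and $\Theta=\int d\sigma\log(1+s)/(1+s)$. With $y=s/(1+s)$, the operator $(-\xi)^i\partial_\xi^i/i!$ turns their integrands into $y^i(1-y)$ and $y^i(1-y)(\log(1+s)-H_i)$. Expanding $s^p(1+s)^{-2n}=y^p(1-y)^{2n-p}$ in this basis gives (15). Equation (16) follows from (A.2) and

$$\frac{3g}A=\frac{2-\xi^2-\xi^4}A+\frac{3\xi^2+2\xi^4}{2t}-\xi\,\mathcal D\Big(\frac{5+3\xi^2}{3t}-\frac\xi{2t^2}+\frac1{3t^3}\Big).$$

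**Energy, logarithmic term.** Reduce $h=g\,M_{jj}(\xi t)$ as in Appendix A:

$$h=\Omega+\mathcal DR,\qquad\Omega=\lambda_1/A+\lambda_0/t .$$

These are the $\lambda$'s of (3). Inside a symmetric integral, $h_1h_2$ may be replaced by $\Omega_1\Omega_2+\mathcal DR(t_1)(h_2+\Omega_2)$. By (A.3), the logarithmic term of (B.7) is

$$\lambda_1^2\Lambda_{11}+2\lambda_0\lambda_1\Lambda_{01}+\lambda_0^2\Lambda_{00}+\lambda_\infty\int d\omega\,(h+\Omega)\log(1+\xi t)-[P,Q],$$

where $Q=t(h+\Omega)$. The single integral is given by (A.2).

**Energy, rational terms.** In $\beta^{2n}q_k$, the degree in each $s_i$ is at most $2j+k$, and the total degree is at most $4n-2$. The terms of (B.7) with $q_k$, $k<0$, are therefore products of convergent integrals of type (A.2).

The terms with $k>0$, and also $[P,Q]$, are sums of integrals $\langle X(t_1)Y(t_2)/C^r\rangle$. In each, $X$ and $Y$ have poles only at $0$ and $-a$, and

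$$\deg X<r,\qquad\deg Y<r,\qquad\deg X+\deg Y\le0 .$$

They are reduced in three steps.

1. Take partial fractions in $t_2$. There is no polynomial part. The poles at $t_2=0,-a$ have coefficients that vanish as $t_1\to\infty$, so they give products of type (A.2). The poles in $C$ have coefficients that are bounded at infinity, with poles only at $t_1=0,-a$. They give terms $t_1^{-k}C^{-r'}$ with $k\ge0$, and $A_1^{-k}C^{-r'}$ with $k\ge1$.
2. In the terms $A_1^{-k}C^{-r'}$, take partial fractions in $t_1$ using $C=A_1+t_2$. This gives convergent products and terms $t_2^{-k'}C^{-r''}$.
3. Use $\langle t_1^{-k}C^{-r}\rangle=(-\partial_a)^{r-1}J_k/(r-1)!$. Eliminate $J_{k\ge2}$ with (A.6) and (A.7), and the derivatives with (8).

Only $J_0,J_0',J_1$ and products of type (A.2) remain. This proves (6).

### B.4 The ground state

For $n=1$, (B.6) is $(1+\gamma Y)/\beta^2$, and the bracket in (B.7) is $(\mathcal L-1)/\beta^2+1/(\beta\xi C)$. Reducing $h=a^2g/A^2$ gives (9) and

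$$-9R=\frac{6+3\xi^2}A+\frac{5+9\xi^2}t-\frac{3\xi}{t^2}+\frac1{t^3}.$$

By (A.2), $\int d\omega\,h\log(1+\xi t)=\lambda_1\xi F_3+\lambda_0F_2+B$. This accounts for all of (10) except its last term, which is

$$\sum_kd_kJ_k+\Pi=3a^3[e,e]+[-9P,3Q].\tag{B.8}$$

Here $e=3g/A$. With $\kappa=(a^2-1)(2+\xi^2)$,

$$\begin{aligned}
e&=\frac{\xi^2+\xi^4}t-\frac{\xi+\xi^3}{t^2}+\frac{\xi^2}{t^3}-\frac\xi{t^4}+\frac{\xi^2\kappa}A,\\
-9P&=11+12\xi^2-\frac{4\xi+13\xi^3}t+\frac{4\xi^2}{t^2}-\frac\xi{t^3}-\frac{17a+14\xi-13\xi^3}A+\frac{3\kappa}{A^2},\\
3Q&=2(a+\xi)-\frac{1+3\xi^2}t+\frac{2\xi}{t^2}-\frac1{t^3}+\frac{2+7\xi^2}A-\frac{a\kappa}{A^2}.
\end{aligned}$$

Relation (A.4) reduces every pair of these monomials to the $J_k$ and to products. We use $I_1,\dots,I_5=\frac\pi2,1,\frac\pi4,\frac23,\frac{3\pi}{16}$ and $\chi:=\kappa\int d\omega/A^2=(2+\xi^2)(F_1-1)$. The right side of (B.8) becomes

$$\begin{aligned}
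&d_0J_0+(-10a^2+19+102\xi^2-212\xi^4-840\xi^6)J_1+(11a-13\xi+130\xi^3+420\xi^5)J_2\\
&+(14a^2+34-46\xi^2-172\xi^4)J_3+(-25a+4\xi+48\xi^3)J_4+4\kappa J_5\\
&+\tfrac{25}3+30\xi^2+73\xi^4-\pi(15\xi+71\xi^3+149\xi^5)+\pi^2\big(\tfrac{81}8\xi^2+45\xi^4+85\xi^6\big)\\
&+f\big[\tfrac\pi2(-60-219\xi^2-70\xi^4+160\xi^6)+\tfrac{17}3a+\tfrac{181}3\xi-19\xi^3-122\xi^5\big]\\
&+f^2(-22a^2-1+159\xi^2+106\xi^4-80\xi^6)\\
&+\chi\big[\tfrac{7\pi}2(3\xi+2\xi^3)+4\xi^2-\tfrac13-(5a+26\xi+14\xi^3)f+3\chi\big].
\end{aligned}$$

Finally, (A.7) with $k=4$ reads

$$4\kappa J_5=(2+\xi^2)\big[2J_1+5aJ_2+3(a^2-2)J_3-7aJ_4-\tfrac13\big].$$

Substituting it gives (11).

### B.5 The shift is not polylogarithmic

We use a monodromy obstruction, in the spirit of [13]. For a polylogarithmic expression as described in Section 2, some finite-index subgroup of the monodromy group acts unipotently on the span of its branches. We show that this fails for $\delta E^{(2)}_{nl}/E_n$.

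Let $\mathbf J=(J_0,J_0',J_1,\Lambda_{00},\Lambda_{01},\Lambda_{11})$. Continue it through the upper half-plane to $-2<a<-1$, and let $\mathbf v$ be its change under a small loop around $a=-2$. By (A.5), every branch of the $F_i$ is regular at $a=-2$. So $\mathbf v$ solves the homogeneous form of (8). The change of $\delta E^{(2)}_{nl}/E_n$ is $2n\epsilon^2\ell(\mathbf v)$, where $\ell$ is the linear form given by the first six terms of (6).

**(i) $\ell(\mathbf v)\ne0$.** Integrating (4) at fixed $x=t_1+t_2$ gives $J_k=\int_2^\infty\varrho_k(x)\,dx/(x+a)$, with

$$\varrho_k(x)=\int_0^1\frac{t^{-k}\,d\tau}{\sqrt{\tau(1-\tau)(t+1)(x+1-t)}},\qquad t=1+(x-2)\tau .$$

Up to a common factor $\pm2\pi i$, the $J_k$ component of $\mathbf v$ is $\varrho_k(-a)$. We have $\varrho_0(2)=\pi/2$, so $J_0$ is singular at $a=-2$. We also have $\varrho_1\to\infty$ as $x\downarrow1$.

The first equation of (8) is regular at $a=-1$. By the second, the $J_1$ component of $\mathbf v$ near that point is $c/\sqrt b$ plus a holomorphic function, and $c\ne0$ because $\varrho_1$ diverges. By the fourth, the $\Lambda_{01}$ component contains $-c\log b/\sqrt b$. All other terms, in all components, are Laurent series in $\sqrt b$. Hence $\ell(\mathbf v)\ne0$ provided $\lambda_0\lambda_1\ne0$.

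Now $\lambda_1\ne0$, because $w\sim\frac23\log a$ at large $a$. Also, $\lambda_0$ is the residue of $h/\sqrt{1-t^2}$ at $t=0$. By (B.4) it equals $n\xi+O(\xi^3)$, which is not zero.

**(ii) Any homogeneous solution $\mathbf u$ whose first component is singular at $-2$ changes by a non-zero multiple of $\mathbf v$ around that point.** The first equation of (8) has exponents $0,0$ there. So for some constant $c'\ne0$, the first component of $\mathbf u-c'\mathbf J$ is holomorphic at $-2$. The remaining equations are regular at $-2$, so all components are holomorphic. Hence $\mathbf u$ changes by $c'\mathbf v$.

**(iii) Conclusion.** Let $\mathcal V$ be the span of all continuations of $\mathbf v$, and let $\mathcal V_0\subset\mathcal V$ be the kernel of $\ell$. Both are invariant under monodromy.

First components of elements of $\mathcal V$ solve the Legendre equation for $\mathbf K(a/2)$. Its monodromy group has finite index in $SL(2,\mathbb Z)$. It is therefore irreducible and has no unipotent subgroup of finite index.

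Suppose some element of $\mathcal V_0$ had a non-zero first component. By irreducibility, $\mathcal V_0$ would contain an element whose first component is singular at $-2$. Then (ii) would put $\mathbf v$ in $\mathcal V_0$, contradicting (i).

So first components vanish on $\mathcal V_0$, and the Legendre representation is a quotient of $\mathcal V/\mathcal V_0\cong\ell(\mathcal V)$. This space lies in the span of the branches of $\delta E^{(2)}_{nl}/E_n$. No finite-index subgroup can act unipotently on that span, which proves the claim.
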